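\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\pts}{\mathcal{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\supp}{supp}

\title[Approximation by a contraction argument]
{Approximation and Interpolation of manifold-valued maps by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Notation}
In this note we give a short proof that holomorphic approximation of
functions on a compact set $K\subset\cx$ implies holomorphic
approximation, with interpolation, of maps from $K$ into any complex
manifold. We use the terminology of Chakrabarti \cite{sets}.

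Let $\m$ be a complex manifold, with any metric that induces its
topology. We write $\mathcal{A}(K,\m)$ for the continuous maps
$K\to\m$ that are holomorphic in the interior $K^\circ$, and
$\mathcal{O}(K,\m)$ for the restrictions to $K$ of maps holomorphic
near $K$. The target is omitted when it is $\cx$. A \emph{section} of
a holomorphic submersion $\phi:\m\to\cx$ is a map $s$ from a subset of
$\cx$ to $\m$ with $\phi(s(z))=z$. We say that a map $f$ on $K$ is
\emph{approximable with interpolation} by a class of maps if, for each
$\epsilon>0$ and each finite $\pts\subset K$, some member of the class
is within $\epsilon$ of $f$ on $K$ and equals $f$ on $\pts$. The three
properties of $K$ introduced in \cite{sets} are these.
\begin{itemize}
\item[$A_1$:] Each $f\in\mathcal{A}(K)$ is approximable with
interpolation by $\mathcal{O}(K)$.
\item[$A_2$:] For every $\m$, each $f\in\mathcal{A}(K,\m)$ is
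approximable with interpolation by $\mathcal{O}(K,\m)$.
\item[$A_3$:] For every holomorphic submersion $\phi:\m\to\cx$, each
section $s\in\mathcal{A}(K,\m)$ is approximable with interpolation by
sections holomorphic near $K$.
\end{itemize}
As noted there, $A_3\Rightarrow A_2\Rightarrow A_1$, since the graph
of a map is a section of the projection $\cx\times\m\to\cx$. Also,
$A_1$ holds as soon as $\mathcal{O}(K)$ is dense in $\mathcal{A}(K)$,
since a small error on $\pts$ is removed by adding a small Lagrange
polynomial.

\subsection{Known results}
A space is \emph{locally contractible} if its contractible open
subsets form a basis. A \emph{Jordan domain} is a bounded open subset
of $\cx$ whose boundary consists of finitely many disjoint Jordan
curves. Let $\mathfrak{C}_0$ be the class of sets
$\overline{\Omega_1}\cup\dots\cup\overline{\Omega_N}$, where the
$\Omega_j$ are disjoint Jordan domains whose boundaries meet pairwise
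in finite sets. In the subclass $\mathfrak{C}_2$, the boundaries are
$\mathcal{C}^2$ and are tangent wherever they meet. The main results
of \cite{sets} are its Theorems 1, 2 and 3:

\begin{proposition}\label{old}
A connected, locally contractible compact set of dimension one in
$\cx$ has property $A_3$. Sets of class $\mathfrak{C}_0$ have property
$A_2$, and sets of class $\mathfrak{C}_2$ have property $A_3$.
\end{proposition}

The proof in \cite{sets} repeatedly applies a gluing theorem based on
Cartan's lemma on matrices and on work of Rosay \cite{rosay}. It also
uses colorings of graphs, coordinate neighborhoods of arcs
\cite{arcs}, and boundary interpolation by conformal maps. Whether
$A_1$ implies $A_2$, or even $A_3$, was left open. The following was
obtained later by Poletsky (\cite{poletsky}, Theorem~4.3 and
Corollary~4.4) and Forstneri\v{c} (\cite{forstneric}, Theorem~1.4);
see also \cite{ffw}, \S7.2.

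\begin{proposition}\label{pf}
Property $A_1$ implies property $A_2$.
\end{proposition}

Theirs is the simplest earlier approach that we know. By a theorem of
Boivin and Jiang \cite{boivin}, the given map is locally approximable.
Poletsky fuses plurisubharmonic functions built from the local
approximants, and Narasimhan's solution of the Levi problem then
yields a Stein neighborhood of the graph. One concludes with the
embedding theorem for Stein manifolds and the Docquier--Grauert
retraction theorem. This approach gives more than is needed here: it
works on Riemann surfaces, and the Stein neighborhood has other uses.

\subsection{Sets with property $A_3$}
We prove the following two theorems without using either proposition.

\begin{theorem}\label{main}
Every compact set $K\subset\cx$ with property $A_1$ has property
$A_3$. Hence $A_1$, $A_2$ and $A_3$ are equivalent.
\end{theorem}

\begin{theorem}\label{examples}
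A compact set $K\subset\cx$ has property $A_3$ if it is locally
contractible, or if it is of class $\mathfrak{C}_0$.
\end{theorem}

Theorem~\ref{examples} contains all of Proposition~\ref{old}.
Theorem~\ref{main} is the version of Proposition~\ref{pf} for
sections, and our contribution is its proof. The analysis it needs is
the Cauchy transform, Weyl's lemma, the inverse function theorem and
one application of the contraction principle. There is no holomorphic
gluing and no Stein theory, and property $A_1$ is used once, on the
whole of $K$.

\subsection{}
The idea is to use coordinates near $s(K)$ that are holomorphic only
along the fibers of $\phi$. A partition of unity provides them, and in
such coordinates the holomorphic sections are the solutions of a
system $\dbar u=H(z,u)$. In \S\ref{equation} we prove the
approximation theorem for such systems. A Gaussian weight makes the
associated integral operator a contraction, however large $K$ and $H$
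may be. In \S\ref{proofs} we construct the coordinates and deduce
Theorem~\ref{main}. Theorem~\ref{examples} then follows from
Mergelyan's theorem for functions.

The ingredients have precedents. Du, Guo and Xie \cite{dgx} describe
holomorphic sections by a semilinear $\dbar$-equation in their work on
rationally connected fibrations. Turning solutions into holomorphic
functions by subtracting a Cauchy transform is a classical device
\cite{vekua,nw}. On a large disc this substitution need not be
invertible, even for a linear system. Sukhov and Tumanov \cite{st}
restore invertibility by a perturbation, and Drinovec Drnov\v{s}ek and
Kuzman \cite{ddk} use their result to prove a Mergelyan theorem for
linear systems and smooth data. We use instead a weighted kernel of
Berndtsson--Andersson type \cite{ba}, in the way that Bielecki
\cite{bielecki} used exponential weights for ordinary differential
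equations.

\section{Approximation for a Semilinear Equation}\label{equation}

\subsection{Some definitions}
We write $\dbar=\partial/\partial\overline{z}$, and $dA$ for area
measure. Let $\omega\subset\cx\times\cx^n$ be open and let
$H:\omega\to\cx^n$ be smooth. A \emph{solution} of
\begin{equation}\label{pde}
\dbar u(z)=H(z,u(z))
\end{equation}
on an open subset of $\cx$ is a $\mathcal{C}^1$ map $u$ from that set
to $\cx^n$ that has its graph in $\omega$ and satisfies \eqref{pde}.

For a disc $D=\{\abs{z}<R\}$, let $X$ be the space of continuous maps
$\overline{D}\to\cx^n$. For each $\lambda>0$ it is a Banach space with
the norm
\[
\norm{f}_\lambda=\max_{z\in\overline{D}}\abs{f(z)}e^{-\lambda\abs{z}^2}.
\]
The \emph{Cauchy transform} of $f\in X$ is
\[
T_0f(z)=\frac{1}{\pi}\int_D\frac{f(\zeta)}{z-\zeta}\,dA(\zeta).
\]
We use its standard properties (\cite{vekua}, Chapter~I): $T_0f$ is
H\"older continuous on $\overline{D}$, it satisfies $\dbar T_0f=f$ in
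$D$ in the sense of distributions, and it is $\mathcal{C}^1$ on any
open subset of $D$ where $f$ is locally H\"older continuous.

\subsection{The main result}

\begin{theorem}\label{semilinear}
Let $K$ have property $A_1$. Let $u:K\to\cx^n$ be a continuous map
with graph in $\omega$ that is a solution of \eqref{pde} on $K^\circ$.
Then $u$ is approximable with interpolation by solutions of
\eqref{pde} on neighborhoods of $K$.
\end{theorem}

For the proof we need a right inverse of $\dbar$ with small norm.

\begin{lemma}\label{small}
Let $\pts\subset D$ be finite. There is a constant $C$, depending only
on $D$ and $\pts$, with the following property. For each $\lambda>0$
there is a linear operator $S:X\to X$ such that, for all $f\in X$,
\[
\dbar Sf=f\ \text{ in }D,\qquad Sf=0\ \text{ on }\pts,\qquad
\norm{Sf}_\lambda\leq\frac{C}{\sqrt{\lambda}}\norm{f}_\lambda,
\]
the first equation being understood in the sense of distributions.
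\end{lemma}

\begin{proof}
Let $E(z,\zeta)=e^{2\lambda\overline{\zeta}(z-\zeta)}$. This function
is entire in $z$ and equals $1$ when $z=\zeta$. Expanding
$\abs{z-\zeta}^2$ gives
\begin{equation}\label{gauss}
\abs{E(z,\zeta)}e^{-\lambda\abs{z}^2}
=e^{-\lambda\abs{z-\zeta}^2}e^{-\lambda\abs{\zeta}^2}.
\end{equation}
Put
\[
Tf(z)=\frac{1}{\pi}\int_D\frac{E(z,\zeta)}{z-\zeta}f(\zeta)\,dA(\zeta).
\]
The quotient $(E(z,\zeta)-1)/(z-\zeta)$ is continuous on $\cx^2$ and
entire in $z$, so $Tf-T_0f$ is entire. Thus $Tf\in X$ and
$\dbar Tf=f$ in $D$. By \eqref{gauss},
\[
\norm{Tf}_\lambda\leq\frac{\norm{f}_\lambda}{\pi}
\int_{\cx}\frac{e^{-\lambda\abs{t}^2}}{\abs{t}}\,dA(t)
=\sqrt{\frac{\pi}{\lambda}}\,\norm{f}_\lambda.
\]
For $p\in\pts$, let $\ell_p$ be the Lagrange polynomial that is $1$ at
$p$ and $0$ at the other points of $\pts$, and define
\[
Sf(z)=Tf(z)-\sum_{p\in\pts}\ell_p(z)E(z,p)\,Tf(p).
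\]
The sum is entire and agrees with $Tf$ on $\pts$, which gives the
first two assertions. By \eqref{gauss} again,
$\norm{E(\cdot,p)\,Tf(p)}_\lambda\leq\norm{Tf}_\lambda$. So the third
holds with
$C=\sqrt{\pi}\,\bigl(1+\sum_p\max_{\overline{D}}\abs{\ell_p}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semilinear}]
Multiply $H$ by a smooth function with compact support in $\omega$
that equals $1$ on an open neighborhood $\omega'$ of the graph of $u$.
This is harmless: a continuous map defined near $K$ and close enough
to $u$ on $K$ has its graph in $\omega'$ over some neighborhood of
$K$. So we may assume that $H$ is smooth on $\cx\times\cx^n$ and has a
global Lipschitz constant $L$.

Let $\pts\subset K$ be finite, choose $D=\{\abs{z}<R\}$ containing
$K$, and extend $u$ to an element of $X$ by Tietze's theorem. Fix
$\lambda$ so large that $CL/\sqrt{\lambda}\leq 1/2$ in
Lemma~\ref{small}. Then the map $N:X\to X$ given by
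$N(v)=S\bigl(H(\cdot,v(\cdot))\bigr)$ satisfies
\[
\norm{N(v_1)-N(v_2)}_\lambda\leq\tfrac12\norm{v_1-v_2}_\lambda.
\]

Let $h=u-N(u)$. On $K^\circ$ we have $\dbar h=0$, so
$h|_K\in\mathcal{A}(K,\cx^n)$ by Weyl's lemma. Let $\delta>0$.
Property $A_1$, applied to the components of $h$, gives a map $g$
holomorphic near $K$ with $\abs{g-h}<\delta$ on $K$ and $g=h$ on
$\pts$. Choose an open set $U$, with $K\subset U\subset D$, on which
$g$ is holomorphic and $\abs{g-h}<\delta$. Let $\chi:\cx\to[0,1]$ be
continuous, supported in $U$ and equal to $1$ near $K$, and set
\[
\tilde h=h+\chi\cdot(g-h)\in X.
\]
Then $\tilde h$ is holomorphic near $K$, it equals $h$ on $\pts$, and
$\|\tilde h-h\|_\lambda\leq\delta$.

By the contraction principle there is a $v\in X$ with
\[
v=\tilde h+N(v).
\]
Subtracting $u=h+N(u)$, we get
$\norm{v-u}_\lambda\leq\delta+\frac12\norm{v-u}_\lambda$. Hence
$\abs{v-u}\leq2\delta e^{\lambda R^2}$ on $\overline{D}$. This is as
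small as we wish, because $\lambda$ was fixed before $\delta$. On
$\pts$ both $N(u)$ and $N(v)$ vanish, so $v=\tilde h=h=u$ there.

Finally, near $K$ we have $\dbar v=H(\cdot,v)$ in the sense of
distributions, so $v$ differs there from $T_0\bigl(H(\cdot,v)\bigr)$
by a holomorphic map. Therefore $v$, and with it $H(\cdot,v)$, is
locally H\"older continuous near $K$. It follows that $v$ is
$\mathcal{C}^1$ near $K$, and so is a solution of \eqref{pde} there.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{examples}}\label{proofs}

\subsection{Coordinates near a section}
Let $\phi:\m\to\cx$ be a holomorphic submersion, and let $n+1$ be the
dimension of $\m$.

\begin{lemma}\label{coordinates}
Let $s$ be a continuous section of $\phi$ over a compact set
$K\subset\cx$. There are a diffeomorphism $F=(\phi,w)$ from a
neighborhood $W$ of $s(K)$ onto an open set
$\omega\subset\cx\times\cx^n$, and a smooth map $H:\omega\to\cx^n$,
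with the following property. A $\mathcal{C}^1$ section $\sigma$ over
an open subset of $\cx$, with values in $W$, is holomorphic if and
only if $w\circ\sigma$ is a solution of \eqref{pde}.
\end{lemma}

\begin{proof}
Let $V=\ker d\phi$, a complex vector bundle of rank $n$ on $\m$. Its
pullback by $s$ is topologically trivial, for the following standard
reason. Since a manifold is an absolute neighborhood retract, $s$
extends to a continuous map $Q\to\m$, where $Q\supset K$ is a finite
union of closed squares of a fine grid. Collapsing the squares through
their top edges, the highest first, we obtain a deformation retraction
of $Q$ onto a finite graph. Complex vector bundles over a graph are
trivial because $GL_n(\cx)$ is connected. So there are complex linear
isomorphisms $\tau_z:\cx^n\to V_{s(z)}$ depending continuously on
$z\in K$.

For each $a\in K$, take a holomorphic map from a neighborhood of
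$s(a)$ to $\cx^n$ whose differential equals $\tau_a^{-1}$ on
$V_{s(a)}$; a linear map in a chart will do. By continuity and
compactness we obtain finitely many open discs $U_j$ covering $K$,
open sets $W_j\supset s(K\cap U_j)$ in $\m$, and holomorphic maps
$w_j:W_j\to\cx^n$ such that, in the operator norm,
\begin{equation}\label{close}
\norm{dw_j\circ\tau_z-I}<1\qquad\text{for }z\in K\cap U_j.
\end{equation}
Choose smooth functions $\chi_j\geq0$ with compact support in $U_j$
such that $\sum_j\chi_j=1$ on $K$. Define
\[
w=\sum_j(\chi_j\circ\phi)\,w_j,\qquad
b=\sum_j\bigl((\dbar\chi_j)\circ\phi\bigr)\,w_j,
\]
where the $j$th terms are taken to be $0$ outside
$\phi^{-1}(\supp\chi_j)$. Both maps are smooth on the open set
$\bigcap_j\bigl(W_j\cup\phi^{-1}(\cx\setminus\supp\chi_j)\bigr)$,
which contains $s(K)$. Since $d\phi$ vanishes on $V$,
\begin{equation}\label{vertical}
dw(\xi)=\sum_j(\chi_j\circ\phi)\,dw_j(\xi)\qquad\text{for }\xi\in V.
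\end{equation}
By \eqref{close} and \eqref{vertical}, $\norm{dw\circ\tau_z-I}<1$ for
$z\in K$, so $dw$ is injective on $V_{s(z)}$. Hence $F=(\phi,w)$ is a
local diffeomorphism at each point of $s(K)$. It is also injective on
this compact set, because $\phi$ is. Therefore $F$ is a diffeomorphism
from a neighborhood $W$ of $s(K)$ onto an open set $\omega$. We put
$H=b\circ F^{-1}$.

Now let $\sigma$ be a $\mathcal{C}^1$ section with values in $W$.
Write $z=x+iy$, let $J$ be the complex structure of $\m$, and set
$\xi=\frac12(\partial_x\sigma+J\partial_y\sigma)$. Then $\sigma$ is
holomorphic exactly when $\xi\equiv0$, and
$\dbar(f\circ\sigma)=df(\xi)$ for every local holomorphic function $f$
on $\m$. Taking $f=\phi$ shows that $\xi$ lies in $V$. We apply the
product rule to $v=w\circ\sigma=\sum_j\chi_j\cdot(w_j\circ\sigma)$ and
use \eqref{vertical}:
\[
\dbar v=b\circ\sigma+\sum_j\chi_j\,dw_j(\xi)=H(z,v)+dw(\xi).
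\]
Since $F$ is a diffeomorphism, $dw$ is injective on $V$ at every point
of $W$. So $v$ satisfies \eqref{pde} if and only if $\xi\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $K$ have property $A_1$, let $s\in\mathcal{A}(K,\m)$ be a section
of $\phi$, and let $\pts\subset K$ be finite. Take $F=(\phi,w)$ and
$H$ from Lemma~\ref{coordinates}. Then $u=w\circ s$ is continuous on
$K$, has its graph in $\omega$, and is a solution of \eqref{pde} on
$K^\circ$. Theorem~\ref{semilinear} gives solutions $v_k$ on
neighborhoods of $K$ that equal $u$ on $\pts$ and converge to $u$
uniformly on $K$. By Lemma~\ref{coordinates},
\[
s_k(z)=F^{-1}(z,v_k(z))
\]
is a holomorphic section near $K$, and it equals $s$ on $\pts$. Since
$F^{-1}$ is uniformly continuous on a compact neighborhood of the
graph of $u$, we have $s_k\to s$ uniformly on $K$. \qed

\subsection{Proof of Theorem~\ref{examples}}
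By Theorem~\ref{main} it suffices to verify $A_1$. We use Mergelyan's
theorem in the following form (\cite{mergelyan}; see \cite{gamelin},
Chapter~II, \S10): \emph{if the diameters of the components of
$\cx\setminus K$ are bounded away from zero, then $\mathcal{O}(K)$ is
dense in $\mathcal{A}(K)$.}

In both cases there is a locally contractible compact set $\Gamma$
with $\partial K\subset\Gamma\subset K$. In the first case take
$\Gamma=K$. In the second take $\Gamma=\bigcup_j\partial\Omega_j$.
This is a union of finitely many Jordan curves meeting pairwise in
finite sets, so it is homeomorphic to a finite graph.

Let $\delta>0$ be a Lebesgue number for a cover of $\Gamma$ by
contractible, relatively open sets. Suppose that a component $G$ of
$\cx\setminus K$ has diameter less than $\delta$, and let $a\in G$.
Then $\partial G$ lies in a contractible subset of $\Gamma$, on which
$z-a$ has no zero. So $z-a=e^{f(z)}$ on $\partial G$ for some
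continuous function $f$, which we extend continuously to
$\overline{G}$. The function equal to $e^{f}$ on $G$ and to $z-a$
elsewhere is continuous and has no zero in $\cx$. But it has winding
number $1$ on large circles, which is impossible. Thus every component
of $\cx\setminus K$ has diameter at least $\delta$, and Mergelyan's
theorem applies. \qed

\section{A Problem}
The integrability of $J$ was used only in Lemma~\ref{coordinates},
where the holomorphic maps $w_j$ make the principal part of the
equation exactly $\dbar$. For an almost complex target the equation is
quasilinear, and the estimate of Lemma~\ref{small} no longer gives a
contraction. \emph{Can the argument be modified to deduce from $A_1$
the analog of $A_2$ for maps into almost complex manifolds?}

\end{document}
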